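\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}

\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{prop}[lem]{\bf Proposition}
\newtheorem{rem}[lem]{\bf Remark}

\newtheorem{thmA}{\bf Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{\bf Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\operatorname{DSG}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf An elementary proof of the weak relative Dixmier property for operator valued weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.} 46L10.}
\footnotetext{\textit{Key words}: Weak relative Dixmier property; Operator valued weight; Type $\rm III$ algebra.}
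\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
Isono proved that if $E\colon M\to A$ is a faithful normal semifinite operator valued weight and $x\in M^+$ has bounded image $E(x)$, then $x$ can be averaged into $A'\cap M$ by unitaries of $A$. We give a short proof, for arbitrary von Neumann algebras, by minimizing a central upper bound for $E(y^*y)$ over the $\sigma$-weakly closed convex hull of the orbit of $x$. It uses only the comparison theory of projections, the lower semicontinuity of normal weights, and the parallelogram law. Marrakchi's theorem for conditional expectations is obtained as a special case.
\end{abstract}

\section{Introduction}

Dixmier \cite{Di49} showed that the norm closed convex hull of a unitary orbit in a von Neumann algebra always contains a central element. For a unital inclusion $A\subset M$ and $x\in M$, one considers instead the $\sigma$-weakly compact convex set
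$$\mathcal K(x,A):=\overline{\mathrm{conv}}^{\rm weak}\{uxu^*\mid u\in\mathcal U(A)\}.$$
The inclusion has the \emph{weak relative Dixmier property} \cite{Po99} if this set meets $A'\cap M$ for every $x\in M$. Some hypothesis is needed, since for $A\subset\B(H)$ the property is equivalent to the amenability of $A$ \cite{Sc63,Co76}. The classical hypothesis is that $\mathcal U(A)$ preserves a faithful normal state on $M$. The point of $\mathcal K(x,A)$ with least $L^2$-norm is then unique, so it commutes with $A$. This argument is available only when $A$ is finite.

Popa \cite{Po99} asked whether a faithful normal conditional expectation onto $A$ is enough. Marrakchi \cite{Ma19} proved that it is, by combining Ellis' lemma on minimal idempotents with the structure theory of type III factors. Isono \cite{Is25} extended the result to operator valued weights, and used it to develop Popa's intertwining technique for type III subalgebras. His proof compares the Choi--Effros products of different minimal idempotents. It also relies on Marrakchi's result \cite{Ma19,Ma23} that, in type III, a faithful normal conditional expectation onto the center is a limit of unitary averages.

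Recently Zhou \cite{Zh26} found another proof of both theorems for $\sigma$-finite algebras, as part of his work on Poisson boundaries and the bicentralizer conjecture. In the key case, where $A$ is properly infinite with separable predual, he uses modular theory to construct a state preserving map $\sum_k y_k(\,\cdot\,)y_k^*$ whose coefficients generate $A$. He identifies its fixed points, and then returns to unitary averages by a dilation argument.

The purpose of this paper is to show that a variant of the classical least norm argument proves the theorem in full. Below, $E_A(x)<\infty$ means that $E_A(x)$ is a bounded operator.

\begin{thmA}\label{thmA}
Let $A\subset M$ be an inclusion of von Neumann algebras and $E_A\colon M\to A$ a faithful normal operator valued weight. If $x\in M$ satisfies $E_A(x^*x)<\infty$, then
$$\mathcal K(x,A)\cap (A'\cap M)\neq\emptyset.$$
In particular, this holds for every positive $x\in M$ with $E_A(x)<\infty$.
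\end{thmA}

The last sentence is \cite[Theorem A]{Is25}. We make no countability assumption on $A$ or $M$, and we do not need $E_A$ to be semifinite. A standard compactness argument gives the following version, which contains \cite[Theorem 3.3]{Is25} and the main theorem of \cite{Ma19}. See Section \ref{Preliminaries} for the notation.

\begin{corA}\label{corB}
In the setting of Theorem \ref{thmA}, there is $\Psi\in\D(A\subset M)$ such that
$$\Psi(\mathcal K(x,A))\subset A'\cap M\quad\text{for all}\quad x\in\mathfrak n_{E_A},$$
and hence for all $x\in\mathfrak m_{E_A}$. If $E_A$ is a conditional expectation, then $\Psi$ is a (possibly non-normal) conditional expectation from $M$ onto $A'\cap M$.
\end{corA}

To explain the proof, suppose that $A$ is a $\sigma$-finite factor of type III. Choose $y\in\mathcal K(x,A)$ for which $c=\|E_A(y^*y)\|_\infty$ is least. If $uyu^*\neq y$ for some $u\in\mathcal U(A)$, then by the parallelogram law the midpoint $y_+$ of $y$ and $uyu^*$ satisfies
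$$E_A(y_+^*y_+)\leq c-b\quad\text{for some nonzero}\quad b\in A^+.$$
This need not lower the norm, because $b$ may not be invertible. However, the mean of two suitable unitary conjugates of $b$ is invertible. Averaging $y_+$ by the same two unitaries does lower the norm, which is a contradiction.

If $A$ has a center, we replace the scalar $c$ by a central element. An arbitrary $A$ is then exhausted by corners to which this argument applies. Thus we need no idempotents, modular theory, dilations, or reduction to separable predual, and we use no result from \cite{Ma19,Ma23,Is25,Zh26}.

Several ingredients are old. Lemma \ref{lem-center} is a weak form of classical facts on Dixmier averaging. Producing a nonzero central element in this way, and passing to $\sigma$-finite corners, are devices familiar from the proofs of the derivation theorem by Sakai \cite{Sa66} and Johnson--Ringrose \cite{JR69}. Lower semicontinuity is used as in \cite[Lemma 3.12]{Is25}, and Isono's type III argument also ends with the parallelogram law. The deduction of Corollary \ref{corB} goes back to Schwartz \cite{Sc63}. Our contribution is the minimization in Proposition \ref{prop-minimum}, which lets these tools do all the work.

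\section{Preliminaries}\label{Preliminaries}

All inclusions are unital, and $\mathcal Z(A)$ denotes the center of $A$. Closedness and compactness in a von Neumann algebra refer to the $\sigma$-weak topology. Besides the type decomposition, we use the following facts about projections in $A$.
\begin{itemize}
\item[(P1)] For projections $e,f$, there is a central projection $z$ such that $ze\precsim zf$ and $(1-z)f\precsim(1-z)e$ \cite[Theorem 6.2.7]{KR86}.
\item[(P2)] If $A$ is $\sigma$-finite and of type III, then each projection is equivalent to its central support \cite[Corollary 6.3.5]{KR86}.
\item[(P3)] If $e,f$ are finite, so is $e\vee f$ \cite[Theorem 6.3.8]{KR86}. The same holds for $\sigma$-finite projections, since they are the supports of normal positive functionals.
\end{itemize}

\subsection{Weak Dixmier semigroups}

Let $\D_{\rm alg}(A\subset M)$ be the convex hull of the maps $\Ad(u)$, $u\in\mathcal U(A)$, acting on $M$. Following \cite{Ma19,Is25}, we write $\D(A\subset M)$ for its closure in the point $\sigma$-weak topology. This is a compact convex set of ucp maps, closed under composition. Its elements map $A$ into $A$ and fix $A'\cap M$ pointwise. By compactness,
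$$\mathcal K(x,A)=\{\theta(x)\mid\theta\in\D(A\subset M)\}\quad\text{for all}\quad x\in M.$$

\subsection{Operator valued weights}

An \emph{operator valued weight} \cite{Ha79} is an additive, positively homogeneous map $E_A$ from $M^+$ to the extended positive cone $\widehat A^+$ such that $E_A(a^*xa)=a^*E_A(x)a$ for $a\in A$ and $x\in M^+$. We always assume that it is faithful and normal. The order on $\widehat A^+$ is given by evaluation on $A_*^+$, and an element dominated by an element of $A^+$ belongs to $A^+$. We put
$$Q(y):=E_A(y^*y)\in\widehat A^+\quad(y\in M),\qquad \mathfrak n_{E_A}:=\{y\in M\mid Q(y)\in A^+\}.$$
Then $\mathfrak n_{E_A}$ is a left ideal, so it contains $\mathfrak m_{E_A}:=\operatorname{span}\mathfrak n_{E_A}^*\mathfrak n_{E_A}$. For $y,y'\in M$, $u\in\mathcal U(A)$ and $0\leq t\leq1$, we have
\begin{gather}
Q(uyu^*)=uQ(y)u^*,\label{eq-equivariant}\\
Q(ty+(1-t)y')+t(1-t)Q(y-y')=tQ(y)+(1-t)Q(y').\label{eq-parallelogram}
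\end{gather}
The second formula is obtained by applying $E_A$ to the same identity for $y\mapsto y^*y$.

We also use Haagerup's theorem \cite[Theorem 1.8]{Ha75}: a normal weight on $M$ is the pointwise supremum on $M^+$ of the normal positive functionals that it dominates.

\begin{lem}\label{lem-closed}
The set $\mathcal C:=\{(y,c)\in M\times A^+\mid Q(y)\leq c\}$ is convex and closed. If $(y,c)\in\mathcal C$ and $\theta\in\D(A\subset M)$, then $(\theta(y),\theta(c))\in\mathcal C$.
\end{lem}
\begin{proof}
Convexity follows from \eqref{eq-parallelogram}. For each $\varphi\in A_*^+$, the weight $\varphi\circ E_A$ is normal. By Haagerup's theorem, $Q(y)\leq c$ holds if and only if
$$\omega(y^*y)\leq\varphi(c)\quad\text{for all }\varphi\in A_*^+\text{ and }\omega\in M_*^+\text{ with }\omega\leq\varphi\circ E_A.$$
Each of these conditions is closed, because
$$y\mapsto\omega(y^*y)=\sup_{a\in M}\big(2\Re\omega(a^*y)-\omega(a^*a)\big)$$
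is lower semicontinuous. The last assertion holds for $\theta=\Ad(u)$ by \eqref{eq-equivariant}, and hence for all $\theta$ because $\mathcal C$ is convex and closed.
\end{proof}

\section{Weak relative Dixmier property}

\subsection{Finite and type III subalgebras}

In this subsection we assume that
\begin{itemize}
\item[$(*)$] $A$ is $\sigma$-finite, and is the direct sum of a finite algebra and a type III algebra (either summand may be zero).
\end{itemize}

\begin{lem}\label{lem-center}
Assume $(*)$. For every nonzero $b\in A^+$, there are $\theta\in\D_{\rm alg}(A\subset M)$, $\varepsilon>0$ and a nonzero projection $z\in\mathcal Z(A)$ such that $\theta(b)\geq\varepsilon z$.
\end{lem}
\begin{proof}
Take $\delta>0$ and a nonzero projection $e$, lying in one of the two summands, such that $b\geq\delta e$. It is enough to find a nonzero central projection $z$ and unitaries $u_1,\ldots,u_n$ with
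\begin{equation}\label{eq-cover}
z\leq e+u_1eu_1^*+\cdots+u_neu_n^*,
\end{equation}
for then $\theta:=\frac1{n+1}(\mathrm{id}+\sum_k\Ad(u_k))$ and $\varepsilon:=\frac{\delta}{n+1}$ have the required property. Since unitaries of a summand extend to $A$, we may assume that $A$ is of type III or finite.

We first find a central projection $z\neq0$ and projections $f_1,\ldots,f_n\leq1-e$ such that $f_k\precsim e$ and $z\leq e+f_1+\cdots+f_n$.
\begin{itemize}
\item If $A$ is of type III, let $z$ be the central support of $e$, and put $n=1$ and $f_1:=z-e$. Then $f_1\precsim e$ by (P2).
\item If $A$ is finite, take a maximal orthogonal family of subprojections of $1-e$ that are equivalent to $e$. It is a finite, possibly empty, family $f_1,\ldots,f_{n-1}$. Put $r:=1-e-f_1-\cdots-f_{n-1}$. By maximality $e\not\precsim r$, so (P1) gives a central projection $z\neq0$ with $zr\precsim ze$. Put $f_n:=zr$.
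\end{itemize}
Now choose partial isometries $v_k$ with $v_k^*v_k\leq e$ and $v_kv_k^*=f_k$. These two projections are orthogonal, so $u_k:=v_k+v_k^*+1-v_k^*v_k-v_kv_k^*$ is a unitary that exchanges them. Thus $f_k\leq u_keu_k^*$, and \eqref{eq-cover} follows.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop-minimum}
Assume $(*)$. Then $\mathcal K(x,A)$ meets $A'\cap M$ for every $x\in\mathfrak n_{E_A}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-closed}, the set
$$\mathcal L:=\{(y,c)\in\mathcal K(x,A)\times\mathcal Z(A)^+\mid Q(y)\leq c\leq\|Q(x)\|_\infty1\}$$
is compact, and it contains $(x,\|Q(x)\|_\infty1)$. Fix a faithful normal state $\varphi$ on $A$, and choose $(y,c)\in\mathcal L$ for which $\varphi(c)$ is least. We show that $y$ commutes with $A$.

Let $u\in\mathcal U(A)$ and put $y_\pm:=\frac12(y\pm uyu^*)$. Since $c$ is central, \eqref{eq-equivariant} and \eqref{eq-parallelogram} give
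$$Q(y_+)+Q(y_-)=\tfrac12\big(Q(y)+uQ(y)u^*\big)\leq c.$$
Hence $b:=Q(y_-)$ belongs to $A^+$, and $Q(y_+)\leq c-b$. Suppose that $b\neq0$, and take $\theta,\varepsilon,z$ as in Lemma \ref{lem-center}. Then $\theta(y_+)\in\mathcal K(x,A)$, and by Lemma \ref{lem-closed},
$$Q(\theta(y_+))\leq\theta(c-b)=c-\theta(b)\leq c-\varepsilon z.$$
So $(\theta(y_+),c-\varepsilon z)\in\mathcal L$, while $\varphi(c-\varepsilon z)<\varphi(c)$. This contradicts the choice of $(y,c)$. Therefore $b=0$. As $E_A$ is faithful, we get $y_-=0$, that is, $uyu^*=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[{\bf Proof of Theorem \ref{thmA}}]
Let $w\in\mathcal Z(A)$ be the projection such that $Aw$ is semifinite and $A(1-w)$ is of type III. Let $\mathcal P$ be the set of nonzero $\sigma$-finite projections $p\in A$ such that $pw$ is finite. It is upward directed by (P3), and every nonzero projection of $A$ dominates a member of $\mathcal P$. Hence $\mathcal P$, viewed as a net, increases to $1$. For $p\in\mathcal P$, put
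$$\mathcal F_p:=\{y\in\mathcal K(x,A)\mid pyp\text{ commutes with }pAp\}.$$
These sets are compact, and $\mathcal F_q\subset\mathcal F_p$ whenever $p\leq q$.

We check that $\mathcal F_p\neq\emptyset$. The algebra $pAp$ satisfies $(*)$, and $E_A$ restricts to a faithful normal operator valued weight from $pMp$ to $pAp$. Since $Q(pxp)\leq pQ(x)p$ is bounded, Proposition \ref{prop-minimum} gives an element of $\mathcal K(pxp,pAp)$ that commutes with $pAp$. This element is of the form $pyp$ with $y\in\mathcal K(x,A)$. Indeed, $p\mathcal K(x,A)p$ is compact and convex, and for every $u\in\mathcal U(pAp)$ it contains
$$p(u+1-p)x(u+1-p)^*p=u(pxp)u^*.$$

By compactness, there is $y\in\bigcap_{p\in\mathcal P}\mathcal F_p$. For $a\in A$, we have $pypap=papyp$ for all $p\in\mathcal P$. Letting $p\to1$ strongly, we obtain $ya=ay$. Thus $y\in\mathcal K(x,A)\cap(A'\cap M)$.

Finally, if $x\geq0$ and $E_A(x)<\infty$, then $E_A(x^*x)\leq\|x\|_\infty E_A(x)<\infty$, which gives the last assertion.
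\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{corB}}]
By Lemma \ref{lem-closed}, every element of $\D(A\subset M)$ maps $\mathfrak n_{E_A}$ into itself. Equivalently, $\mathcal K(x,A)\subset\mathfrak n_{E_A}$ for all $x\in\mathfrak n_{E_A}$. So it suffices to show that the compact sets
$$\mathcal S_x:=\{\Psi\in\D(A\subset M)\mid\Psi(x)\in A'\cap M\},\qquad x\in\mathfrak n_{E_A},$$
have the finite intersection property. We argue by induction, starting from $\Psi=\mathrm{id}$ when $n=1$. Suppose that $\Psi\in\mathcal S_{x_k}$ for all $k<n$. Applying Theorem \ref{thmA} to $\Psi(x_n)\in\mathfrak n_{E_A}$, we find $\theta\in\D(A\subset M)$ with $\theta(\Psi(x_n))\in A'\cap M$. Since $\theta$ fixes $A'\cap M$, we have $\theta\circ\Psi\in\mathcal S_{x_k}$ for all $k\leq n$.

If $E_A$ is a conditional expectation, then $\mathfrak n_{E_A}=M$. In this case any $\Psi\in\bigcap_x\mathcal S_x$ is a ucp projection from $M$ onto $A'\cap M$.
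\end{proof}

\begin{rem}\upshape
Lemma \ref{lem-center} fails for $A=\B(\ell^2)$ and $b$ of finite rank, so the corners are needed even when $A$ is $\sigma$-finite. They also deal with a point in the semifinite case. If $A$ has a faithful normal semifinite trace $\Tr$, the usual Hilbert space argument \cite[Proposition 3.11]{Is25} applies to positive $x$ with $\Tr(E_A(x))<\infty$. When $A$ is infinite, this condition does not follow from $E_A(x)<\infty$.
\end{rem}

\end{document}
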